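\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\mr}{\mathbb{R}}
\newcommand{\mz}{\mathbb{Z}}
\newcommand{\mh}{\mathbb{H}}
\newcommand{\ms}{\mathbb{S}}
\newcommand{\me}{\mathbb{E}}
\newcommand{\mt}{\mathbb{T}}
\newcommand{\Sol}{\mathrm{Sol}}
\newcommand{\hor}{\mathrm{hor}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Rapid Decay and 3-manifolds]{A short proof of the Rapid Decay classification of $3$-manifold groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Chatterji and Gautero that, among closed irreducible $3$-manifolds, exactly the Sol manifolds have a fundamental group without the Rapid Decay property. The passage from the geometric pieces to the whole manifold uses only tripods in a tree and vertical projection in the upper half-space.
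\end{abstract}

\maketitle

\section{Introduction}
Our $3$-manifolds are smooth and connected. Such a manifold is \emph{closed} when it is compact with empty boundary, and \emph{irreducible} when each embedded $2$-sphere is the boundary of a ball. For $X$ one of Thurston's eight model spaces, a closed $3$-manifold \emph{has $X$-geometry} when it is the quotient of $X$ by a discrete group of isometries acting freely, and it is then called \emph{geometric}. The Geometrization Theorem cuts a closed orientable irreducible $3$-manifold into geometric pieces, so many questions about its fundamental group come down to whether a property survives the gluing.

The property considered here is \emph{Rapid Decay}. It asks that convolution by a function supported in a ball of radius $r$ have operator norm at most a polynomial in $r$ times the $\ell^2$-norm of that function (Definition \ref{defRD}). Haagerup \cite{Haagerup} discovered it for free groups, and Jolissaint \cite{Jolissaint} developed the general theory. It has long been understood for each geometric piece \cite{Jolissaint,Noskov,CR}. Chatterji and Gautero \cite{CG} obtained the complete classification, of which we give a new proof.

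\begin{theorem}\label{main}
For a closed irreducible $3$-manifold $M$, orientable or not, the group $\pi_1(M)$ fails to have the Rapid Decay property exactly when $M$ has $\Sol$-geometry.
\end{theorem}

Here $\Sol$ is $\mr^3$ with the metric $e^{-2t}dx^2+e^{2t}dy^2+dt^2$. A discrete cocompact group of isometries of $\Sol$ is virtually solvable of exponential growth, and so does not have Rapid Decay. This proves one implication. It also shows that the theorem remains true if, as in \cite{CG}, $\Sol$-geometry is only taken to mean that $\pi_1(M)$ is such a group. The prime decomposition and Theorem \ref{known}(1) below extend the classification to all closed $3$-manifolds.

\begin{corollary}[\cite{CG}]
Let $M$ be a closed $3$-manifold and $N$ an orientable cover of degree at most two. Then $\pi_1(M)$ has the Rapid Decay property exactly when $N$ has no prime summand with $\Sol$-geometry.
\end{corollary}

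The other implication rests on two independent statements. The first is a variant of \cite[Proposition 1.3]{CG} and is proved in Section \ref{trees}.

\begin{proposition}\label{tree}
Let $G$ be a finitely generated group acting on a tree with finitely many orbits of vertices. If each vertex stabilizer has the Rapid Decay property with respect to the restriction of the word length of $G$, then $G$ has the Rapid Decay property.
\end{proposition}

The second is proved in Section \ref{distortion}. It concerns \emph{transverse decompositions}: these are decompositions along tori into hyperbolic and Seifert pieces in which adjacent fibers never match (Definition \ref{deftransverse}).

\begin{proposition}\label{quadratic}
Let $M$ be a closed orientable $3$-manifold with a transverse decomposition, and let $H<G=\pi_1(M)$ be the fundamental group of a piece. There is a constant $C$ such that the word lengths of $H$ and $G$ satisfy $L_H(h)\leq C\,L_G(h)^2$ for all $h\in H$.
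\end{proposition}

Section \ref{manifolds} collects the topological facts that reduce the theorem to these two propositions, as follows.

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $M$ does not have $\Sol$-geometry, and first that it is orientable. If $M$ is geometric, Lemma \ref{geometric} applies. If not, by Lemma \ref{decomposition} and Theorem \ref{known}(1) we may assume that $M$ has a transverse decomposition. The group $G=\pi_1(M)$ acts on the associated Bass--Serre tree, and the vertex stabilizers are the conjugates of the groups of the pieces. By Lemma \ref{geometric} each of them has Rapid Decay for its own word length, with some polynomial $P(r)$. By Proposition \ref{quadratic} it then has Rapid Decay for the restriction of $L_G$, with the polynomial $P(Cr^2)$. Proposition \ref{tree} shows that $G$ has Rapid Decay.

If $M$ is not orientable, Lemma \ref{nonorientable} writes a subgroup of index two in $\pi_1(M)$ as a free product of copies of $\mz$ and of groups that we have just treated, and Theorem \ref{known}(1) applies.
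\end{proof}

\begin{remark}
The closest earlier work is \cite{CG}, whose plan we keep: bound the distortion of the vertex groups, then use a combination result. There, graph manifolds are handled through the dynamics of the gluing maps, and mixed manifolds through a separation property of cusp subgroups. Here Lemma \ref{excursion} treats all pieces and all gluings at once. Another route, pointed out in \cite{CG}, uses the combination theorem for hierarchically hyperbolic spaces \cite{BHS}, together with Bowditch's theorem on coarse median groups \cite{Bowditch}. We use none of these results.

Both of our steps have antecedents. The proof of Proposition \ref{tree} is Haagerup's tripod argument \cite{Haagerup}, written with a trilinear form as in \cite{Lafforgue}. It is an easy instance of the relative centroid method of Dru\c{t}u and Sapir \cite{DS,Sapir}. The groups of the pieces are in fact known to be undistorted, see \cite{KL,CG}. In Section \ref{distortion}, the language of walls and chambers and the idea of measuring a fiber in the adjacent chamber are taken from Frigerio, Lafont and Sisto \cite[Chapter 7]{FLS}, who work in higher dimensions. Our simplification is to add up displacement vectors wall by wall and to settle for a quadratic bound, after which nothing needs to be known about geodesics.
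\end{remark}

\section{Trees and the Rapid Decay property}\label{trees}
We first fix the definition and state the known results that we use, then prove Proposition \ref{tree}.

\subsection{The Rapid Decay property}
Write $\mr^+G$ for the set of finitely supported non-negative functions on a group $G$, and $\|\cdot\|$ for the $\ell^2$-norm. For $f,g,k\in\mr^+G$ put
$$\Lambda_G(f,g,k)=\sum_{xyz=1}f(x)g(y)k(z)=\sum_{z\in G}(f*g)(z^{-1})\,k(z).$$

\begin{definition}\label{defRD}
The group $G$ has the \emph{Rapid Decay property with respect to a length function $L$} if there is a polynomial $P$ with non-negative coefficients such that
$$\Lambda_G(f,g,k)\leq P(r)\,\|f\|\,\|g\|\,\|k\|$$
whenever $f,g,k\in\mr^+G$ and $L\leq r$ on the support of $f$. When no length is mentioned, $G$ is finitely generated and $L$ is a word length.
\end{definition}

Taking the supremum over $k$ gives the usual form $\|f*g\|\leq P(r)\|f\|\|g\|$.

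\begin{theorem}\label{known}
The following hold for finitely generated groups.
\begin{enumerate}
\item Rapid Decay passes to subgroups, to overgroups of finite index, and to free products of finitely many groups \cite{Jolissaint}.
\item An amenable group has Rapid Decay if and only if it has polynomial growth \cite{Jolissaint}.
\item Fundamental groups of complete hyperbolic manifolds of finite volume have Rapid Decay \cite{Jolissaint,CR}.
\item Central extensions of word hyperbolic groups with kernel $\mz$ have Rapid Decay \cite{Noskov}.
\end{enumerate}
\end{theorem}

\subsection{Tripods}
A relation $xyz=1$ determines a tripod in the tree, and we turn it into a relation in the stabilizer of the center.

\begin{proof}[Proof of Proposition \ref{tree}]
Let $|\cdot|$ be the word length for a finite symmetric generating set $S$. Fix a vertex $o$ and a representative of each orbit of vertices. Let $P$ be a polynomial as in Definition \ref{defRD} that works for the stabilizers of all the representatives, with the length $|\cdot|$. For each vertex $\alpha$, choose a shortest element $a_\alpha\in G$ carrying the representative of the orbit of $\alpha$ to $\alpha$. There is a constant $C$ such that, for all $x\in G$,
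\begin{equation}\label{short}
d(o,\alpha)\leq C|x|\quad\text{and}\quad|a_\alpha|\leq|x|+C\quad\text{for each vertex }\alpha\in[o,xo].
\end{equation}
The first bound is clear. For the second, the segment $[o,xo]$ is covered by the translates of the finite tree $K=\bigcup_{s\in S}[o,so]$ by the prefixes of a shortest word for $x$. So $\alpha=w\kappa$ with $|w|\leq|x|$ and $\kappa\in K$, and $|a_\alpha|\leq|wa_\kappa|$.

Let $f,g,k\in\mr^+G$, with $f$ supported in the ball of radius $r$. For $x\in G$, let $I(x)$ be the set of vertices of $[o,xo]$ at distance at most $Cr$ from $o$. It has at most $Cr+1$ elements. Given vertices $\alpha,\beta,\gamma$ in one orbit, let $H$ be the stabilizer of the representative of that orbit, and define three functions of $h\in H$ by
\begin{align*}
f_{\alpha\beta}(h)&=f(x)\,\mathbf 1_{I(x)}(\alpha),&&\text{where }x=a_\alpha ha_\beta^{-1},\\
g_{\beta\gamma}(h)&=g(y)\,\mathbf 1_{I(y)}(\beta),&&\text{where }y=a_\beta ha_\gamma^{-1},\\
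k_{\gamma\alpha}(h)&=k(z)\,\mathbf 1_{I(z^{-1})}(\alpha),&&\text{where }z=a_\gamma ha_\alpha^{-1}.
\end{align*}
All sums below run over pairs or triples of vertices in a common orbit. The map $h\mapsto a_\alpha ha_\beta^{-1}$ is a bijection from $H$ onto $\{x\in G: x\beta=\alpha\}$. Thus $x$ and either one of $\alpha,\beta$ determine the other one and $h$, so each value of $f$ is used at most $Cr+1$ times. The same holds for $g$ and $k$, and therefore
\begin{equation}\label{multiplicity}
\sum_{\alpha,\beta}\|f_{\alpha\beta}\|^2\leq(Cr+1)\|f\|^2,\quad\text{and likewise for $g$ and $k$.}
\end{equation}
If $f_{\alpha\beta}(h)\neq0$, then $|x|\leq r$, $\alpha\in[o,xo]$ and $\beta=x^{-1}\alpha\in[o,x^{-1}o]$. By \eqref{short}, it follows that $|h|\leq3r+2C$.

Now let $xyz=1$ with $|x|\leq r$. Let $\alpha$ be the center of the tripod spanned by $o$, $xo$ and $xyo=z^{-1}o$, and put $\beta=x^{-1}\alpha$ and $\gamma=z\alpha$. Then
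$$\alpha\in[o,xo]\cap[o,z^{-1}o]\quad\text{and}\quad\beta\in[o,x^{-1}o]\cap[o,yo],$$
so \eqref{short} gives $\alpha\in I(x)\cap I(z^{-1})$ and $\beta\in I(y)$. The elements $a_\alpha^{-1}xa_\beta$, $a_\beta^{-1}ya_\gamma$ and $a_\gamma^{-1}za_\alpha$ lie in $H$ and have product $1$. Hence $f(x)g(y)k(z)$ is one of the terms of $\Lambda_H(f_{\alpha\beta},g_{\beta\gamma},k_{\gamma\alpha})$, and distinct triples $(x,y,z)$ give distinct terms. Consequently
\begin{align*}
\Lambda_G(f,g,k)&\leq\sum_{\alpha,\beta,\gamma}\Lambda_H(f_{\alpha\beta},g_{\beta\gamma},k_{\gamma\alpha})\\
&\leq P(3r+2C)\sum_{\alpha,\beta,\gamma}\|f_{\alpha\beta}\|\,\|g_{\beta\gamma}\|\,\|k_{\gamma\alpha}\|\\
&\leq P(3r+2C)\,(Cr+1)^{3/2}\,\|f\|\,\|g\|\,\|k\|.
\end{align*}
The last line follows from \eqref{multiplicity}, because the trace of a product of three matrices is at most the product of their Hilbert--Schmidt norms.
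\end{proof}

\section{Bounding the distortion}\label{distortion}
This section proves Proposition \ref{quadratic}. A \emph{neutered space} in $\mh^d$ is the complement of a non-empty family of open horoballs with disjoint closures, endowed with its path metric.

\begin{definition}\label{deftransverse}
A \emph{piece} is a compact orientable Riemannian $3$-manifold, bounded by flat tori, of one of the following two kinds.
\begin{itemize}
\item A \emph{hyperbolic piece} is a finite volume hyperbolic manifold with its cusps truncated. Its universal cover is a neutered space in $\mh^3$.
\item A \emph{Seifert piece} is a Seifert manifold over a hyperbolic orbifold, with universal cover $Y\times\mr$, where $Y$ is a neutered space in $\mh^2$ and the lines $\{y\}\times\mr$ cover the fibers.
\end{itemize}
A \emph{transverse decomposition} of a closed orientable $3$-manifold presents it as finitely many pieces whose boundary tori are glued in pairs by affine maps, none of which sends a fiber direction to a fiber direction.
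\end{definition}

Fix such a decomposition of $M$. The universal cover $\widetilde M$ is a union of copies of the universal covers of the pieces, called \emph{chambers}. They meet along disjoint planes, called \emph{walls}, and the dual graph is the Bass--Serre tree. Each chamber keeps its own path metric. Take a smooth triangulation of $M$ in which the tori are subcomplexes, and lift it to $\widetilde M$. The \emph{length} of an edge-path is its number of edges. All implied constants in this section depend only on these data and on the chosen generating sets and base points. For instance, an edge contained in a chamber has length $O(1)$ in the metric of that chamber.

Since the gluings are affine, each wall $W$ is an affine plane, and two points $p,q\in W$ differ by a vector $u=q-p$. A chamber $X$ bounded by $W$ gives this vector a Euclidean norm $\|u\|_X$. Its \emph{horizontal size} $\hor_X(u)$ is defined to be $\|u\|_X$ if $X$ is hyperbolic, and the norm of the component of $u$ orthogonal to the fibers if $X$ is Seifert. Let $X'$ be the other chamber bounded by $W$. Transversality says that the seminorm $\hor_X+\hor_{X'}$ is a norm. There are finitely many orbits of walls, so
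\begin{equation}\label{norms}
\|u\|_X=O\big(\hor_X(u)+\hor_{X'}(u)\big)\quad\text{and}\quad\|u\|_X=O\big(\|u\|_{X'}\big).
\end{equation}

The next lemma contains all the hyperbolic geometry that we need.

\begin{lemma}\label{projection}
For each wall $V$ of a chamber $X$ there is a $1$-Lipschitz map $\pi_V$ from $X$ to a Euclidean space such that:
\begin{enumerate}
\item the restriction of $\pi_V$ to $V$ is affine, and its linear part sends each vector $u$ to a vector of norm $\hor_X(u)$;
\item every other wall of $X$ has image of diameter at most $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y\subset\mh^d$ be the neutered space with $X=Y$ or $X=Y\times\mr$. Use the upper half-space model $\{(\xi,s):\xi\in\mr^{d-1},\ s>0\}$, normalized so that the horoball corresponding to $V$ is $\{s>1\}$, and let $\pi_V$ be the coordinate $\xi$. It is $1$-Lipschitz because $s\leq1$ on $Y$, and it is an isometry on the horosphere $\{s=1\}$. The other horoballs are Euclidean balls contained in $\{0<s\leq1\}$, so their Euclidean diameter is at most $1$.
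\end{proof}

\begin{definition}
Let $W$ be a wall of a chamber $X$. An \emph{excursion from $W$ towards $X$} is an edge-path from a point $p\in W$ to a point $q\in W$ that stays in the closed side of $W$ containing $X$. Its \emph{displacement} is the vector $q-p$.
\end{definition}

An excursion may visit any number of chambers. The closed half-spaces lying behind the various walls of a chamber $X$ are disjoint. So, by taking the maximal subpaths having no edge in $X$, we see that
\begin{itemize}
\item[$(*)$] every edge-path with endpoints in $X$ is a concatenation of edges of $X$ and of excursions from walls of $X$ towards the adjacent chambers.
\end{itemize}

\begin{lemma}\label{excursion}
The displacement $u$ of an excursion of length $n\geq1$ from $W$ towards $X$ satisfies
\begin{enumerate}
\item $\hor_X(u)=O(n)$,
\item $\|u\|_X=O(n^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let the excursion run from $p$ to $q$. Split it as in $(*)$ into edges of $X$ and excursions $c_1,\dots,c_m$, where $m\leq n$. Each $c_i$ runs from $p_i$ to $q_i$, two points of a wall $W_i\neq W$ of $X$, and these walls need not be distinct. Close up the path by setting $p_0=q$, $q_0=p$ and $W_0=W$. For each wall $V$ of $X$ put
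$$u_V=\sum_{i\,:\,W_i=V}(q_i-p_i),$$
so that $u_W=-u$. If $\varphi$ is a $1$-Lipschitz map from $X$ to a Euclidean space, its increments around the closed-up path add up to zero, and each edge of $X$ contributes $O(1)$. Hence
\begin{equation}\label{telescope}
\sum_{i=0}^m\big(\varphi(q_i)-\varphi(p_i)\big)=O(n).
\end{equation}

\underline{Item (1)}: Apply \eqref{telescope} to $\varphi=\pi_V$. By Lemma \ref{projection}, the terms with $W_i=V$ add up to a vector of norm $\hor_X(u_V)$, and each of the other terms has norm at most $1$. Therefore
\begin{equation}\label{allwalls}
\hor_X(u_V)=O(n)\quad\text{for every wall $V$ of $X$.}
\end{equation}
The case $V=W$ is (1), which is now proved for all excursions.

\underline{Item (2)}: If $X$ is hyperbolic this follows from (1), so let $X=Y\times\mr$. Consider a wall $V\neq W$ of $X$, and let $X'$ be the chamber behind it. The $c_i$ with $W_i=V$ are excursions from $V$ towards $X'$, of total length at most $n$. Applying (1) to each of them gives $\hor_{X'}(u_V)=O(n)$. With \eqref{norms} and \eqref{allwalls}, this yields
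$$\|u_V\|_X=O(n)\quad\text{for every wall }V\neq W\text{ of }X.$$
Now apply \eqref{telescope} to the projection $\varphi\colon Y\times\mr\to\mr$. It says that the $\mr$-components of all the vectors $u_V$, including $u_W$, have sum $O(n)$. At most $n$ walls $V\neq W$ contribute, each by $O(n)$. So the $\mr$-component of $u_W=-u$ is $O(n^2)$, and its other component is $O(n)$ by (1).
\end{proof}

\begin{proof}[Proof of Proposition \ref{quadratic}]
The group $H$ is the stabilizer of a chamber $X$. Fix a vertex $p\in X$, and let $h\in H$ with $L_G(h)=n\geq1$. Join $p$ to $hp$ by an edge-path of length $O(n)$ in $\widetilde M$, and split it as in $(*)$. Replace each excursion, of length $n_i$ say, by the straight segment joining its endpoints in their wall. By Lemma \ref{excursion}(2) and \eqref{norms}, that segment has length $O(n_i^2)$ in $X$. Since $\sum n_i=O(n)$, we get $d_X(p,hp)=O(n^2)$. The group $H$ acts properly and cocompactly on $X$, so $L_H(h)=O(n^2)$ by the \v{S}varc--Milnor lemma.
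\end{proof}

\section{Manifolds of dimension three}\label{manifolds}
It remains to prove the three topological lemmas quoted in the introduction. For the eight geometries and for Seifert manifolds we rely on \cite{Scott}.

\subsection{Geometric manifolds}

\begin{lemma}\label{geometric}
If $M$ is a piece, or a closed $3$-manifold with a geometry other than $\Sol$, then $\pi_1(M)$ has the Rapid Decay property.
\end{lemma}

\begin{proof}
We use Theorem \ref{known}. For $\ms^3$, $\ms^2\times\mr$, $\me^3$ and $\mathrm{Nil}$ the group is virtually nilpotent, and item (2) applies. For $\mh^3$ and for hyperbolic pieces, item (3) applies. For $\mh^2\times\mr$, for $\widetilde{SL_2(\mr)}$ and for Seifert pieces, $M$ is Seifert fibered over a hyperbolic orbifold. A finite cover is then an oriented circle bundle over a compact surface of negative Euler characteristic, and items (4) and (1) apply.
\end{proof}

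\subsection{Non-geometric manifolds}
We use Perelman's Geometrization Theorem in the following form (see \cite[Chapter 1]{AFW}). A closed orientable irreducible $3$-manifold can be cut along finitely many disjoint incompressible tori so that each component is either Seifert fibered or has a hyperbolic interior of finite volume. The next lemma is a standard consequence.

\begin{lemma}\label{decomposition}
A closed orientable irreducible $3$-manifold $M$ that is not geometric has a cover of degree at most two with a transverse decomposition.
\end{lemma}

\begin{proof}
Cut $M$ as above along as few tori as possible. There is at least one, since closed Seifert manifolds are geometric. By minimality, however the Seifert components are fibered, the fibers on the two sides of a torus are never isotopic in that torus.

A Seifert component either has a hyperbolic base orbifold, or is $\mt^2\times[0,1]$, or is the orientable interval bundle $K$ over the Klein bottle. Torus bundles over the circle and unions of two copies of $K$ are geometric \cite[\S5]{Scott}. Together with minimality, this excludes $\mt^2\times[0,1]$ and shows that no two copies of $K$ are adjacent. The interior of a Seifert manifold with non-empty boundary and hyperbolic base has a complete $\mh^2\times\mr$-structure of finite volume, with the fibers in the $\mr$-direction (see \cite[\S4.7]{Thurston}). After truncating cusps, every component other than a copy of $K$ is thus a piece. Each gluing map is isotopic to an affine one, so we are done if no copy of $K$ occurs.

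Otherwise, let $M_0$ be obtained from $M$ by removing the interiors of the copies of $K$. The torus $\partial K$ double covers the Klein bottle. Its deck involution $\iota$ acts on $H_1(\partial K)$ with eigenvalues $1$ and $-1$, and the two eigendirections are the fibers of the two Seifert fibrations of $K$. By minimality, a fiber direction coming from $M_0$ is neither of these, so $\iota$ does not preserve it. Gluing two copies of $M_0$ by $\iota$ along each boundary torus gives a double cover of $M$ with a transverse decomposition.
\end{proof}

\subsection{Non-orientable manifolds}
An irreducible manifold may contain two-sided projective planes, and its orientation cover is then reducible. To include this case we use two classical theorems about a smooth action of a finite group on a closed orientable $3$-manifold $N$.
\begin{itemize}
\item The equivariant sphere theorem of Meeks and Yau \cite{MY}: some invariant finite family of disjoint embedded spheres, possibly empty, generates $\pi_2(N)$ as a $\pi_1(N)$-module.
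\item The theorem of Meeks and Scott \cite{MS}: if $N$ has $\Sol$-geometry, then it has a $\Sol$-structure for which the action is isometric.
\end{itemize}

\begin{lemma}\label{nonorientable}
Let $M$ be a closed, irreducible, non-orientable $3$-manifold without $\Sol$-geometry, and let $N$ be its orientation cover. Then $\pi_1(N)$ is the free product of a finitely generated free group and of groups $\pi_1(N_1),\dots,\pi_1(N_m)$, where each $N_i$ is closed, orientable, irreducible and without $\Sol$-geometry.
\end{lemma}

\begin{proof}
Let $\tau$ be the deck involution. Take a $\tau$-invariant family $\Sigma$ of spheres as above, and discard its null-homotopic members. Cut $N$ along $\Sigma$ and cap off the boundary spheres with balls. This gives closed orientable manifolds $N_1,\dots,N_m$, and van Kampen's theorem gives the free product decomposition. Sending the rest of $N$ into a ball that contains the caps of $N_i$ defines a map $N\to N_i$ which is onto on $\pi_2$ and kills $\Sigma$. So $\pi_2(N_i)=0$, and $N_i$ is irreducible by the Poincar\'e conjecture.

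If $\Sigma$ is empty, then $N_1=N$. It does not have $\Sol$-geometry, since a $\tau$-invariant $\Sol$-structure would descend to $M$.

Suppose that $\Sigma$ is not empty. Each $S\in\Sigma$ satisfies $\tau S=S$: otherwise $S$ would embed in $M$, bound a ball there, and so be null-homotopic in $N$. The free involution $\tau|_S$ is conjugate to the antipodal map. As $\tau$ reverses the orientations of both $S$ and $N$, it preserves each side of $S$. It therefore induces a smooth involution of each $N_i$, equal to $-\mathrm{id}$ on the caps. If $N_i$ had $\Sol$-geometry, the theorem of Meeks and Scott would give an isometry of $\Sol$ that fixes the origin with differential $-\mathrm{id}$. There is no such isometry, because the stabilizer of the origin consists of the eight maps $(x,y,t)\mapsto(\pm x,\pm y,t)$ and $(x,y,t)\mapsto(\pm y,\pm x,-t)$, see \cite[\S4]{Scott}.
\end{proof}

\end{document}
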